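\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Bayesian Exploration without Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recommendation system (the ``principal'') can induce self-interested users (the ``agents'') to explore by controlling what they learn. The known methods require the principal to commit to a policy that she would later like to abandon, and it has been suggested that this requirement is unavoidable. We remove it. In our game the principal is a strategic player, her messages are cheap talk, and no agent observes or verifies the past. On a simple instance, every Nash equilibrium has linear regret. In contrast, for every prior, with public or reported agent types, there is an exact \emph{correlated} equilibrium whose Bayesian regret is at most an instance-dependent constant times $1+R^*(T)$. Here $R^*(T)$ is the regret of the best bandit algorithm on the explorable actions, with no incentive constraints. The correlation device only hands out random strings before play begins. Under a standard regularity condition the bound improves to $R^*(T)+O(\log T)$. For private types and finitely many states we obtain regret $O(\log T)$.
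\end{abstract}

\section{Introduction}

A recommendation system learns about products from the users who try them. A user who tries an unfamiliar product bears the risk, and later users reap the benefit, so users explore too little. Kremer, Mansour and Perry \cite{KMP} showed that the system can correct this without payments. It hides a few exploratory recommendations among many well-informed ones, and a user who cannot tell them apart is willing to follow both.

This idea has grown into the theory of \emph{Bayesian Exploration}, which rests on the principal's power to commit. The assumption matters even for a benevolent principal. Incentives force her to explore slowly. Once agents trust her, however, she would rather explore at once, and no agent would notice. Mansour, Slivkins, Syrgkanis and Wu \cite[Section 9]{MSSW} ask whether the theory extends to a world without commitment. Immorlica, Mao, Slivkins and Wu \cite{IMSW}, whose model of heterogeneous agents is our starting point, suggest that no progress is possible without some form of it.

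\xhdr{Our scope.}
We make the principal a player who maximizes total reward and may send any message in any round. Each agent receives one message and observes no past messages, actions or rewards. There is no money, hard evidence, auditing or punishment. We allow public, reported and private types, as in \cite{IMSW}. We also allow noisy rewards and, except for private types, infinitely many states.

Our solution concept is Aumann's correlated equilibrium \cite{Aumann}. Before the game, each player privately receives a random string. The strings are correlated with one another but independent of the state and the types. The device that draws them takes no input and plays no further part.

\xhdr{Explorability.}
Some actions cannot be explored even with commitment. We define a set $B^*$ of explorable actions which contains every action used by any strictly Bayesian incentive-compatible (BIC) policy. In generic instances it contains every action used by any BIC policy. Regret is measured against the best action in $B^*$. Let $R^*(T)$ be the optimal Bayesian regret of a bandit algorithm that chooses from $B^*$ directly. No strictly BIC policy has smaller regret.

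\xhdr{Our results.}
Without correlation, the pessimism of \cite{IMSW} is justified. In a two-action instance, every Nash equilibrium uses the unfamiliar action at most six times in expectation, whatever the horizon (Claim~\ref{clm:nash}). With correlation, we obtain exact equilibria with the following guarantees. Constants depend on the instance but not on $T$.
\begin{itemize}
\item For public or reported types and \emph{every} prior, the regret is $O(1+R^*(T))$ (Theorem~\ref{thm:main}). This is $O(1)$ for deterministic rewards, and always $O(\sqrt T)$.
\item If, moreover, the best explorable action is almost surely unique and each explorable action is sometimes best, the regret is $R^*(T)+O(\log T)$ (Theorem~\ref{thm:additive}).
\item For private types and finitely many states, the regret is $O(\log T)$ (Theorem~\ref{thm:private}).
\end{itemize}
In particular, in generic instances all three regret bounds of \cite{IMSW} hold without commitment.

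\xhdr{Our techniques.}
The device gives each agent a private codebook that translates messages into actions. It shows the principal none, part or all of this codebook, and the agent does not know which. If the principal sees none of it, the agent explores at random whatever the principal says. If she sees all of it, she controls the action. If she sees part of it, she chooses from a fixed list of lotteries.

Rounds of the last kind pay for the other two, and the proof has three steps. First, we construct a list of lotteries such that any nearly myopic choice from it makes the agent strictly willing to take \emph{each} explorable action (Lemma~\ref{lem:list}). This includes actions that are best in no state. Second, we make a patient principal nearly myopic in these rounds. We supply enough random exploration that further samples are worth little to her, and show that $O(R^*(T))$ rounds of it suffice (Lemma~\ref{lem:marginal}). Third, a duality argument produces one random timetable that satisfies all agents at once (Lemma~\ref{lem:mix}). It needs only bounds on the principal's \emph{total} losses, so we never have to describe her optimal policy.

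\xhdr{Discussion.}
The device need not be an outside party. The first agent always takes the a priori best action and is indifferent to everything that follows, so with private channels she could deal the strings herself. It does matter that an agent has no way to show her codebook to the principal.

Our theorems assert existence. Uninformative equilibria exist as well, our constants can be very large, and we do not claim efficient computation. We also do not cover actions that a committed principal can reach only by exploiting exact indifference. By Lemma~\ref{lem:bench}, these arise only in non-generic instances.

\xhdr{Related work.}
Incentivized exploration originates in \cite{KMP,CH}, and a single round of it is a Bayesian Persuasion game \cite{KG}. With commitment, \cite{MSS} make any bandit algorithm BIC at a constant-factor cost, under conditions on the prior. Sellke and Slivkins \cite{SS} obtain an additive cost over Thompson Sampling for independent priors. They also use a minimax argument to create incentive slack. Building the explorable set in stages is due to \cite{MSSW,IMSW}.

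Several papers weaken the standard assumptions. Selective data disclosure \cite{Disclosure} asks for less trust, but the platform is still bound to a disclosure rule. Recent work drops the common prior or gives agents outside information \cite{RBR,CCS}, and keeps the principal's algorithm fixed. Smirnov and Starkov \cite{SmSt} study cheap talk by altruistic reviewers, whose wish for exploration makes communication noisy. In repeated persuasion with changing states, a long relationship can restore some commitment power \cite{BQ,Jain}. Our state is fixed and our agents have no record to consult.

Noise and mediation are known to improve one-shot cheap talk \cite{BBK,GHPS}. Replacing a mediator by a random code goes back to Forges \cite{Forges}; see also \cite{Blume,VF}. Our codebooks adapt that idea, and add that the agent is uncertain how much of the code the sender knows. Lemma~\ref{lem:list} reads dual variables as a Markov chain, following \cite{HS,NM,Myerson}.

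\section{Model and Preliminaries}

A state $\omega$ is drawn from a prior on $\Omega$ and stays fixed. In each round $t=1,\dots,T$, a new agent arrives with a type $\theta_t$, drawn independently from a finite set $\Theta$. Each type has probability at least $p>0$. The principal sees $\theta_t$ and sends a message from a finite set. The agent knows $t$, her type and the message, and chooses an action $a_t$ from a finite set $\A$. The principal then observes \emph{feedback} $y_t$, drawn independently from a distribution $F(\theta_t,a_t,\omega)$. States and feedback take values in standard Borel spaces.

The agent's reward is $r(\theta_t,a_t,y_t)\in[0,1]$ for a known function $r$, and its mean is denoted $u(\theta_t,a_t,\omega)$. The principal's payoff is the sum of all rewards. These primitives, other than $T$, form an \emph{instance}. The instance and $T$ are common knowledge. A \emph{lottery} is a distribution over actions, and $\delta_b$ is the point mass at $b$.

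\xhdr{Public, reported and private types.}
With \emph{public types}, the feedback includes the action and the reward. The other two models of \cite{IMSW} have a finite hidden type $i$, drawn independently in each round, which the principal does not see before she speaks. To capture them, we let $\Theta$ be a singleton and let an ``action'' be a \emph{menu}, a map from hidden types to basic actions. A menu maximizes expected reward exactly when it is optimal for every hidden type. With \emph{reported types}, the feedback consists of $i$, the basic action and the reward. With \emph{private types}, $i$ is omitted, and the basic action may be omitted too.

Public and reported types share the following property.
\begin{itemize}
\item[(A)] For each type $\theta$, lottery $z$ and action $b$ with $z(b)>0$, there is a randomized test on the feedback of an action drawn from $z$. It accepts with a positive probability that does not depend on $\omega$, and accepted feedback has law $F(\theta,b,\omega)$.
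\end{itemize}
For public types, accept when the action is $b$. For reported types, if hidden type $i$ took the basic action $b(i)$, accept with probability $z(b)/\Pr_{a\sim z}[a(i)=b(i)]$.

\xhdr{Equilibrium.}
A \emph{correlation device} is a finitely supported distribution of signals $(s_0,\dots,s_T)$, drawn before round 1 independently of everything else. The principal sees only $s_0$, and agent $t$ sees only $s_t$. A \emph{correlated equilibrium} is a device together with a Bayes--Nash equilibrium of the resulting game.

Our equilibria do not rely on threats or on beliefs off the equilibrium path. Given an agent's signal and type, every message has positive probability. The principal's strategy comes from backward induction, so it remains optimal after her own deviations.

For comparison, a committed policy that recommends actions is \emph{BIC} if each recommendation is a best response, given that earlier agents obeyed. It is \emph{strictly BIC} if each recommendation is the unique best response.

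\xhdr{Explorability and benchmarks.}
Fix a type $\theta$ and a $\sigma$-field $\G$ on $\Omega$, and let $v(a)=\E[u(\theta,a,\omega)\mid\G]$. A lottery $x$ \emph{dominates} $a$ if $x\cdot v\ge v(a)$ almost surely. Actions $a,c$ are \emph{twins} if $v(a)=v(c)$ almost surely. An action is \emph{essential} if every lottery that dominates it is supported on its twins. The \emph{basis} contains one action from each twin class of essential actions: the one with the largest $\E[u(\theta,a,\omega)^2]$, with ties broken by a fixed order.

Let $\G_0$ be trivial. For $k\ge0$, let $v_{k,\theta}$ and $B_k(\theta)$ be the vector $v$ and the basis for $(\theta,\G_k)$. Let $\G_{k+1}$ be generated by the laws $F(\theta,b,\omega)$, over all $\theta$ and $b\in B_k(\theta)$. Thus $B_0(\theta)$ consists of one a priori best action.

\begin{lemma}\label{lem:basis}
(a) Every action is dominated by a lottery on the basis. The only such lottery that dominates a basis action $b$ is $\delta_b$. (b) $B_k(\theta)\subseteq B_{k+1}(\theta)$ for all $k$ and $\theta$.
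\end{lemma}

The proof is in Appendix~\ref{app}. Let $K\ge1$ be least such that $B_K(\theta)=B_{K-1}(\theta)$ for all $\theta$. We call $B^*(\theta)=B_K(\theta)$ the set of \emph{explorable} actions. Their feedback laws and mean rewards are $\G_K$-measurable. The benchmark is
\[
\OPT=\E\Big[\max_{b\in B^*(\theta)}u(\theta,b,\omega)\Big],
\]
and \emph{regret} is $T\cdot\OPT$ minus the expected total reward. Let $R^*(T)$ be the least regret of an algorithm that sees types and feedback and itself chooses $a_t\in B^*(\theta_t)$. It is nondecreasing in $T$.

To speak of generic instances, add a known constant $\xi(\theta,a)$ to each reward, rescale, and leave the feedback unchanged. For reported and private types, $\xi$ is indexed by hidden types and basic actions.

\begin{lemma}\label{lem:bench}
Every strictly BIC policy uses only explorable actions, and so has regret at least $R^*(T)$. For Lebesgue-almost every $\xi$, the same holds for every BIC policy.
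\end{lemma}

This is also proved in Appendix~\ref{app}. A committed principal can reproduce any correlated equilibrium by simulating the device. Hence our theorems imply that, generically, $\OPT$ is exactly the best long-run reward attainable with commitment.

\section{Equilibria without Correlation}

We first show what goes wrong when there is no device.

\begin{example}\label{ex}
There is one type and there are two actions, with deterministic rewards $r_1,r_2$ that are independent under the prior. The reward $r_1$ is uniform on $\{1/4,3/4\}$. The reward $r_2$ is $1$ with probability $1/3$, and $0$ otherwise. Both actions are explorable, and $\OPT=2/3$.
\end{example}

\begin{claim}\label{clm:nash}
In Example~\ref{ex}, for any finite message set, every Bayes--Nash equilibrium plays action 2 at most $6$ times in expectation. Its regret is at least $T/6-6$.
\end{claim}

\begin{proof}
Each message makes agent $s$ play action 2 with some probability $q$. Let $\beta_s$ be the largest such $q$. The smallest is $0$. Otherwise action 2 would be optimal after every message that is sent, which would give $\E[r_2]\ge\E[r_1]$.

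Let $t$ be the first round in which action 2 has positive probability; if there is none, we are done. Let $q_{\rm lo}$ and $q_{\rm hi}$ be this probability given $r_1=1/4$ and $r_1=3/4$. Agent $t$ does at least as well as by always playing action 1, so $q_{\rm lo}/12\ge5q_{\rm hi}/12$. This rules out $t=1$, where $q_{\rm lo}=q_{\rm hi}$. It also gives $q_{\rm hi}<\beta_t$. So a principal who has seen $r_1=3/4$, and has not seen $r_2$, finds some $q<\beta_t$ optimal in round $t$.

Compare her with a principal who also knows $r_2$ and faces the same agents. Choosing $q$ in round $s$ costs her
\[
\tfrac13\cdot\tfrac14(\beta_s-q)+\tfrac23\cdot\tfrac34\,q=(\beta_s+5q)/12,
\]
and she has no further cost once action 2 has been played. Let $V_s/12$ be her least total cost from round $s$ on. Then $V_{T+1}=0$ and
\[
V_s=\min_q\,\big[\beta_s+5q+(1-q)V_{s+1}\big],
\]
where $q$ ranges over the available probabilities. Since some $q<\beta_t$ is optimal, $V_{t+1}\le5$. Next, $V_{s+1}>5$ implies $V_s>5$: either $\beta_s=0$ and $V_s=V_{s+1}$, or $V_s\ge\beta_s+5>5$. Therefore $V_s\le5$ for all $s>t$, and then $V_s\ge\beta_s+V_{s+1}$ for all $s>t$. Summing gives $\sum_{s>t}\beta_s\le5$. So action 2 is played at most $6$ times in expectation, and the total reward is at most $T/2+6$.
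\end{proof}

A public random signal drawn before the game does not help, because play conditional on it is a Bayes--Nash equilibrium.

\section{Public and Reported Types}\label{sec:public}

This section proves our main result.

\begin{theorem}\label{thm:main}
Fix any instance with public or reported types. There are a constant $C$ and a finite message set such that, for every $T$, the game has a correlated equilibrium with regret at most $C\,(1+R^*(T))$.
\end{theorem}

With deterministic rewards, an unconstrained algorithm learns the rewards of all explorable actions in bounded expected time, so $R^*(T)=O(1)$. In general $R^*(T)=O(\sqrt T)$, by running a minimax-optimal bandit algorithm \cite{AB} for each type.

Sections~\ref{sec:single} and \ref{sec:device} will be reused for private types. They assume only that (A) holds or that $\Omega$ is finite. If all agents ignore their messages and take the a priori best action, we have an equilibrium with regret at most $T$. We call it the \emph{trivial} equilibrium. Its regret is $0$ when $K=1$, so we assume $K\ge2$.

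\subsection{A single round without commitment}\label{sec:single}

An explorable action may be a compromise that is best only under uncertainty. An informed principal would not recommend it for its reward. We show that she can nevertheless be offered lotteries among which her own favorite makes every action strictly attractive to the agent.

\begin{lemma}\label{lem:list}
Let $B$ be finite, and let $v$ be a random vector in $[0,1]^B$. Suppose $\Pr[v(b)>x\cdot v]>0$ for every $b\in B$ and every lottery $x\ne\delta_b$ on $B$. Then there are $\gamma\in(0,1]$, $\kappa_0\ge1$, an integer $J$, and a nonempty open set of lists $(x_1,\dots,x_J)$ of lotteries on $B$ with the following property. For every random index $j$, arbitrarily correlated with $v$, and all distinct $b,c\in B$,
\begin{equation}\label{eq:list}
\E\big[x_j(b)\,(v(b)-v(c))\big]\ \ge\ \gamma-\kappa_0\,\E\big[\max_i x_i\cdot v-x_j\cdot v\big].
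\end{equation}
\end{lemma}

\begin{proof}
We may assume $|B|\ge2$. Call $v$ \emph{flat} if its coordinates are all equal. Call a finite list $X$ \emph{tie-free} if, almost surely, either $v$ is flat or exactly one index maximizes $x_i\cdot v$. Write $x^*$ for the maximizing lottery, and put
\[
g_{bc}(X)=\E\big[x^*(b)\,(v(b)-v(c))\big],\qquad b\ne c.
\]
Flat vectors contribute zero. If $X,X'$ are tie-free and $0<s<1$, then the list $(sx_i+(1-s)x'_{i'})_{i,i'}$ is tie-free, with vector $s\,g(X)+(1-s)\,g(X')$. So the vectors $g(X)$ form a nonempty convex set.

\emph{Step 1: some tie-free list has all $g_{bc}>0$.} Suppose not. By separation, there is a nonzero $\alpha\ge0$ with $\alpha\cdot g(X)\le0$ for all tie-free $X$. Scale it so that $\sum\alpha_{bc}=1/2$, and let $P$ be the stochastic matrix with off-diagonal entries $\alpha_{bc}$. Viewing lotteries as row vectors,
\[
\alpha\cdot g(X)=\E\big[x^*\cdot v-(x^*P)\cdot v\big].
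\]
The diagonal of $P$ is positive, so $P^n$ converges to a matrix $\Pi$ with $P\Pi=\Pi P=\Pi$. Pick $b$ with $P_{bb}<1$, and let $z=\delta_b\Pi$. Since $zP=z$, we have $z\ne\delta_b$. Let $Q$ be the polytope of lotteries $x$ with $x\Pi=z$. It contains $\delta_b$, and $x\in Q$ implies $xP\in Q$.

Fix $v$, and let $Q_v$ be the face of $Q$ on which $x\cdot v$ is largest. Every vertex $x$ of $Q_v$ satisfies $x\cdot v\ge(xP)\cdot v$. If $v(b)>z\cdot v$, the inequality is strict for some vertex. Otherwise $P$ would map $Q_v$ into itself, so that $z=\lim xP^n\in Q_v$, although $\delta_b\in Q$ has a larger value. The event $v(b)>z\cdot v$ has positive probability. Hence, for a uniformly random vertex $x$ of $Q_v$,
\begin{equation}\label{eq:positive}
\E\big[x\cdot v-(xP)\cdot v\big]>0.
\end{equation}

Now let $X_\epsilon$ list the lotteries $(1-\epsilon)x^i+\epsilon e^i$, where the $x^i$ are the vertices of $Q$ and the $e^i$ are independent uniform points of the simplex. For non-flat $v$, the numbers $e^i\cdot v$ are i.i.d.\ and atomless. By Fubini's theorem, $X_\epsilon$ is almost surely tie-free. As $\epsilon\to0$, the maximizing index becomes that of the vertex of $Q_v$ with the largest $e^i\cdot v$, which is a uniformly random vertex of $Q_v$. By bounded convergence, the mean of $\alpha\cdot g(X_\epsilon)$ tends to the left side of \eqref{eq:positive}. This is a contradiction.

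\emph{Step 2: robustness.} Take the list from Step 1, and let $4\gamma=\min g_{bc}$. Choose $\zeta\in(0,1]$ so that, with probability at least $1-\gamma$, either $v$ is flat or the best index wins by at least $\zeta$. Let $\rho$ be the expectation on the right of \eqref{eq:list}. The probability that $v$ is not flat and $j$ is not the best index is at most $\gamma+\rho/\zeta$. The integrand on the left of \eqref{eq:list} lies in $[-1,1]$, so its mean is at least $2\gamma-\kappa_0\rho$, where $\kappa_0=2/\zeta$. Moving each lottery by at most $\epsilon$ in $\ell_1$ changes this mean by at most $\epsilon$, and $\rho$ by at most $2\epsilon$. So \eqref{eq:list} holds for all nearby lists.
\end{proof}

\xhdr{Decks.}
For each \emph{level} $k\le K$ and type $\theta$, apply Lemma~\ref{lem:list} to $v_{k,\theta}$ on $B_k(\theta)$. Its hypothesis holds by Lemma~\ref{lem:basis}(a). Use common constants $\gamma,\kappa_0$, and put $\kappa=\kappa_0/p$.

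Choose each list to be rational, and such that its average $z_{k,\theta}$ has full support and is \emph{separating}. By this we mean that infinitely many feedback samples from $z_{k,\theta}$ almost surely determine $F(\theta,b,\omega)$ for all $b\in B_k(\theta)$. Under (A), full support suffices. If $\Omega$ is finite, we need $\sum_b z(b)F(\theta,b,\cdot)$ to distinguish any two states that some $b\in B_k(\theta)$ distinguishes. This excludes only finitely many proper affine subspaces of lotteries $z$.

Represent each list by a \emph{deck} of cards. A card has a \emph{label} $j$ on one side and an action on the other. All labels are equally frequent, and a fraction $x_j(b)$ of the cards labeled $j$ carry action $b$. By duplicating cards, we give all decks the same size $N$. The message set is $\{1,\dots,N\}$.

\xhdr{Three modes.}
For a round of level $k$, the device shuffles each type's level-$k$ deck, independently of all other shuffles. The agent is shown $k$ and the action at each position. She plays the action at the position named by the message, in the deck of her type. What the principal is shown depends on the \emph{mode} of the round, which the agent is not told.
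\begin{itemize}
\item In a \emph{blind} round she sees nothing. The action has law $z_{k,\theta}$ whatever she sends.
\item In a \emph{labeled} round she sees the labels. She effectively chooses a lottery $x_j$.
\item In an \emph{open} round she sees the actions, and chooses one. Open rounds always have level $K$.
\end{itemize}
A blind round of level $0$ is called \emph{idle}.

\subsection{The main correlation device}\label{sec:device}

A \emph{schedule} $\sigma$ assigns a level and a mode to every round. We require that a labeled round of level $k<K$ be preceded only by rounds of level below $k$. The device draws a schedule and reveals it to the principal alone.

Given $\sigma$, the principal faces a finite-horizon decision problem: she chooses labels in labeled rounds and actions in open rounds. Fix an optimal policy for each $\sigma$ by backward induction. She carries out a choice by naming a uniformly random position that displays it. In a blind round she names a uniformly random position.

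Consider a round $t$ of level $k$, under any policy. The probability of $a_t=b$, given $\theta_t$ and $\omega$, is a $\G_k$-measurable function of $\omega$. Indeed, either the round is blind, or all earlier actions have $\G_k$-measurable feedback laws. Hence, for all actions $b,c$,
\begin{equation}\label{eq:uv}
\E\big[\one_{a_t=b}\,u(\theta,c,\omega)\mid\theta_t=\theta\big]
=\E\big[\one_{a_t=b}\,v_{k,\theta}(c)\mid\theta_t=\theta\big].
\end{equation}
If the round is labeled or open, define its \emph{loss} as
\[
\rho_t=\E\big[\max_x x\cdot v_{k,\theta_t}-\hat x\cdot v_{k,\theta_t}\big]\ge0,
\]
where $x$ ranges over the available lotteries or actions and $\hat x$ is the chosen one. By \eqref{eq:uv}, an optimal policy minimizes the sum of the losses. The loss of an open round is its contribution to regret.

Under the optimal policy, define the \emph{slack}
\[
S_\sigma(t,k,\theta,b,c)=\E\big[\one_{a_t=b}\,(u(\theta,b,\omega)-u(\theta,c,\omega))\mid\theta_t=\theta\big]
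\]
if round $t$ has level $k$ in $\sigma$, and let it be $0$ otherwise. In the former case, for distinct $b,c\in B_k(\theta)$,
\begin{equation}\label{eq:slack}
S_\sigma\ \ge\
\begin{cases}
-1&\text{in a blind round},\\
\gamma-\kappa\rho_t&\text{in a labeled round},\\
-\kappa\rho_t&\text{in an open round}.
\end{cases}
\end{equation}
Here we used \eqref{eq:list}, \eqref{eq:uv}, and the fact that the loss conditional on a type is at most $\rho_t/p$.

\begin{lemma}\label{lem:eq}
Suppose $\E_\sigma[S_\sigma(t,k,\theta,b,c)]>0$ for every round $t$, every level $k$ that this round has with positive probability, every $\theta$, and all distinct $b,c\in B_k(\theta)$. Then the strategies above form a correlated equilibrium. Given an agent's signal and type, every message has positive probability.
\end{lemma}

\begin{proof}
The shuffles are independent across rounds. So, conditional on the principal's signal, the state and the past, each message produces an action with the law stated for its mode. Any strategy of hers therefore amounts to a randomized policy in the decision problem for $\sigma$, and she cannot gain by deviating.

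Her rule selects a card independently of the current shuffle and announces its position. Exchanging two cards with the same action preserves the law of the shuffle and the table shown to the agent. Thus, given the level, the type and the selected action, the pair (table, message) is independent of $\omega$. The agent's posterior depends only on $(k,\theta,b)$, where $b$ is the selected action.

By hypothesis, she prefers $b$ to every other action in $B_k(\theta)$. Any remaining action $c$ is dominated by a lottery $x$ on $B_k(\theta)$. By \eqref{eq:uv}, the slack against $c$ is at least the $x$-average of the slacks against basis actions, which is nonnegative.

Finally, positive slack implies that each $b\in B_k(\theta)$ is selected with positive probability. All positions carrying $b$ are equally likely to be named.
\end{proof}

\xhdr{A family of schedules.}
Put $\eta=\gamma/(20\kappa)$. Suppose that in a labeled round of level $k\ge1$ the principal chooses myopically, using only the data from $n$ blind rounds of level $k-1$. The lotteries $z_{k-1,\theta}$ are separating, so by martingale convergence the posterior mean of $v_{k,\theta}$ tends to $v_{k,\theta}$ in $L^1$ as $n\to\infty$. Fix $n$ so that her loss is at most $\eta$ at every level. Put $\lambda=\gamma/(4n)$. None of these constants depends on $T$.

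Given integers $M\ge1$ and $\tau$ with $Kn+M\le\tau\le T$, define the windows of rounds
\[
W_k=(kn,(k+1)n]\quad(0\le k<K),\qquad W_K=(Kn,\tau].
\]
A \emph{frame} $(k,L,H)$ consists of a level $1\le k\le K$, a set $H\subseteq W_K$ of size $M$, and a nonempty set $L$ of rounds. If $k<K$, then $L$ is a single round of $W_k$. If $k=K$, then $L\subseteq H$. For $m\ge0$, the schedule $\sigma(k,L,H,m)$ is as follows.
\begin{enumerate}
\item The rounds of $W_{k-1}$ are blind, of level $k-1$.
\item The rounds of $L$ are labeled, of level $k$.
\item The rounds of $(Kn,T]\setminus H$ have level $K$. The first $m$ of them (or all, if there are fewer) are blind, and the rest are open.
\item All other rounds are idle.
\end{enumerate}

Fix a frame. Let $\Lambda^+(m)$ be the total loss of the optimal policy in the open rounds. Let $\Lambda(m)$ be the least total loss in the open rounds among policies that ignore the feedback from $L$. The principal can run an optimal bandit algorithm in the open rounds, so $\Lambda(m)\le R^*(T)$. She can also choose myopically in $L$ using the data from $W_{k-1}$, and ignore the resulting feedback. Optimality therefore gives
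\begin{equation}\label{eq:opt}
\sum_{t\in L}\rho_t+\Lambda^+(m)\le\eta|L|+\Lambda(m).
\end{equation}
At most $Kn+M+m$ rounds are not open, and $\eta|L|\le M$. So the regret of the schedule is at most
\begin{equation}\label{eq:regret}
Kn+2M+m+\Lambda(m).
\end{equation}

\begin{definition}
The number $m$ is \emph{sufficient} for a frame if $\Lambda(m)\le\Lambda^+(m)+\eta|L|$.
\end{definition}

In words, the feedback from $L$ is worth little in the open rounds. By \eqref{eq:opt}, the principal is then nearly myopic in $L$:
\begin{equation}\label{eq:myopic}
\sum_{t\in L}\rho_t\le2\eta|L|.
\end{equation}

\xhdr{Satisfying all agents at once.}
A \emph{constraint} is a tuple $(t,k,\theta,b,c)$ with $1\le k\le K$, $t\in W_k$, and distinct $b,c\in B_k(\theta)$. These cover all the requirements of Lemma~\ref{lem:eq} up to round $\tau$.

\begin{lemma}\label{lem:mix}
Let $\bar m,R\ge0$, and let
\[
M=\big\lceil 8\,(\bar m+\kappa(R+1))/(\gamma\lambda^K)\big\rceil.
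\]
Suppose each frame has a sufficient $m\le\bar m$ for which the open rounds up to $\tau$ have total loss at most $R+\eta|L|$. Then some distribution over the resulting schedules gives every constraint positive expected slack.
\end{lemma}

\begin{proof}
There are finitely many frames and constraints. By the minimax theorem, it suffices to find, for every nonzero vector $w\ge0$ of prices on the constraints, a frame whose schedule has $w\cdot S_\sigma>0$. Let $w(t,k)$ be the total price of the constraints with round $t$ and level $k$.

\emph{Choosing the frame.} Let $H$ consist of the $M$ rounds of $W_K$ with the highest prices $w(t,K)$, and let $\bar w$ be the lowest of these $M$ prices.

Suppose $\bar w>0$. Split $H$ into classes $i=0,1,\dots$, with prices in $[2^i\bar w,2^{i+1}\bar w)$. Some class $i$ has at least $2^{-i-1}M$ rounds; call it $L_K$. If instead $\bar w=0$, let $L_K$ be a single most expensive round of $H$. In both cases the prices in $L_K$ are within a factor $2$ of each other, and their sum $Z_K$ is at least $M\bar w/2$.

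For $1\le k<K$, let $L_k$ be a single most expensive round of $W_k$, and let $Z_k$ be its price. Put $Z_0=0$. Choose $k\ge1$ to maximize $\lambda^kZ_k$, and write $L=L_k$ and $Z=Z_k$. Then
\[
Z>0,\qquad Z_{k-1}\le\lambda Z,\qquad Z\ge\lambda^KM\bar w/2.
\]

\emph{Evaluating it.} Apply \eqref{eq:slack} to the schedule of $(k,L,H)$.
\begin{itemize}
\item Each round of $L$ has price at most $2Z/|L|$. By \eqref{eq:myopic}, these rounds contribute at least $\gamma Z-4\kappa\eta Z$.
\item The rounds of $W_{k-1}$ contribute at least $-nZ_{k-1}\ge-n\lambda Z$.
\item Each round of $W_K\setminus H$ has price at most $\bar w$. Together they contribute at least $-\bar w\,(\bar m+\kappa R+\kappa\eta|L|)$.
\item Idle rounds contribute $0$.
\end{itemize}
Either $|L|=1$, or $k=K$ and $\bar w|L|\le Z$. So $\bar w|L|\le Z+\bar w$, and
\[
w\cdot S_\sigma\ \ge\ (\gamma-5\kappa\eta-n\lambda)\,Z-\bar w\,(\bar m+\kappa(R+1))
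\ \ge\ \frac{\gamma Z}2-\frac{\gamma Z}4\ >\ 0.\qedhere
\]
\end{proof}

\subsection{Making the principal nearly myopic}

We now use (A) to find a sufficient $m$. In a blind round of level $K$, the principal can pick $b\in B^*(\theta_t)$ uniformly and apply the test for $b$. Each explorable pair $(\theta,b)$ then receives an accepted sample with probability at least some constant $q\in(0,p]$. Put $D=\lceil2|\Theta||\A|/q\rceil$.

\begin{lemma}\label{lem:marginal}
Every frame has a sufficient $m\le2DR^*(T)/\eta$.
\end{lemma}

\begin{proof}
Choose an integer $m\ge0$ that minimizes $\Lambda(m)+\eta m/(2D)$. Comparing with $0$ gives $m\le2D\Lambda(0)/\eta\le2DR^*(T)/\eta$. Comparing with $m+d$, where $d=D|L|$, gives
\begin{equation}\label{eq:marginal}
\Lambda(m)-\Lambda(m+d)\le\eta|L|/2.
\end{equation}

Apply the tests to the $d$ extra blind rounds of the schedule with parameter $m+d$. Call this a \emph{success} if every explorable pair receives at least $|L|$ samples. The expected number of rounds needed for that is at most $|\Theta||\A||L|/q\le d/2$, so success has probability $\varphi\ge1/2$. The pattern of types, tests and acceptances is independent of $\omega$ and of the other blind rounds. Given the pattern and $\omega$, the accepted samples are independent, with laws $F(\theta,b,\omega)$. We claim that
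\begin{equation}\label{eq:simulate}
\Lambda(m+d)\le\varphi\,\Lambda^+(m)+(1-\varphi)\,\Lambda(m).
\end{equation}

This is clear if the schedule with parameter $m+d$ has no open rounds. Otherwise, upon success, simulate the optimal policy for parameter $m$ as follows. Its $i$-th open round is played in our $i$-th open round, which comes later. Its blind rounds, including the idle ones, are also blind rounds of ours at the same times, so their data are available when needed. For each of its labeled rounds, draw a type, compute its label, draw an action from that lottery, and supply an unused accepted sample. Such a sample exists because $B_k(\theta)\subseteq B^*(\theta)$.

The simulated run has the same joint law with $\omega$ as an initial part of a true run. So our loss in the open rounds, given success, is at most $\Lambda^+(m)$. Upon failure, simulate in the same way a policy that attains $\Lambda(m)$. Neither simulation uses the actual feedback from $L$, which proves \eqref{eq:simulate}.

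By \eqref{eq:marginal} and \eqref{eq:simulate}, $\varphi\,(\Lambda(m)-\Lambda^+(m))\le\eta|L|/2$. Hence $m$ is sufficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tau=T$, $R=R^*(T)$, $\bar m=2DR/\eta$, and $M$ as in Lemma~\ref{lem:mix}. Then $M=O(1+R)$. If $T<Kn+M$, the trivial equilibrium suffices. Otherwise, Lemma~\ref{lem:marginal} and \eqref{eq:opt} verify the hypothesis of Lemma~\ref{lem:mix}, and Lemma~\ref{lem:eq} gives a correlated equilibrium. By \eqref{eq:regret}, every schedule in its support has regret at most $Kn+2M+\bar m+R=O(1+R)$.
\end{proof}

\subsection{Extension to an additive guarantee}

Call an instance \emph{regular} if, for each type $\theta$, the best action in $B^*(\theta)$ is almost surely unique, and each action in $B^*(\theta)$ is that best action with positive probability.

\begin{theorem}\label{thm:additive}
Fix a regular instance with public or reported types. There is a constant $C$ such that, for every $T\ge2$, the game has a correlated equilibrium with regret at most $R^*(T)+C\log T$.
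\end{theorem}

\begin{proof}
The trivial equilibrium covers any bounded range of $T$, so let $T$ be large. Write $b^*(\theta)$ for the best explorable action. By regularity,
\[
\gamma_0=\min_{\theta}\ \min_{b\ne c\in B^*(\theta)}\E\big[\one_{b^*(\theta)=b}\,(u(\theta,b,\omega)-u(\theta,c,\omega))\big]>0.
\]
Let $\epsilon=\min\{\gamma_0/4,\ \eta/(4D)\}$. Choose $\zeta>0$ such that, with probability at least $1-\epsilon$, every $b^*(\theta)$ beats the other explorable actions by at least $\zeta$.

By (A) and Hoeffding's inequality, $m=O(\log T)$ blind rounds of level $K$ estimate all explorable mean rewards to within $\zeta/8$, except with probability $T^{-2}$. Let $E$ be the observable event that each type has an empirical leader with margin at least $\zeta/2$. Then $\Pr[\neg E]\le\epsilon+T^{-2}\le2\epsilon$. If $E$ holds and the estimates are accurate, each leader is $b^*(\theta)$, and its true margin is at least $\zeta/4$.

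Use this $m$ for every frame. Take $\bar m=m$, $R=0$, $M$ as in Lemma~\ref{lem:mix}, and $\tau=Kn+M+m=O(\log T)$. The open rounds are exactly those after $\tau$.

\emph{The number $m$ is sufficient.} Consider the following policy, which ignores the feedback from $L$. On $E$, it plays the leaders; this contributes at most $1/T$ to the expected loss. Off $E$, it first spends open rounds collecting $|L|$ samples of each explorable pair, which takes at most $D|L|$ rounds in conditional expectation. It then simulates the optimal policy, as in Lemma~\ref{lem:marginal}. Thus
\[
\Lambda(m)\le1/T+2\epsilon D|L|+\Lambda^+(m)\le\Lambda^+(m)+\eta|L|.
\]
Lemma~\ref{lem:mix} now gives positive slack up to round $\tau$.

\emph{Later rounds.} The optimal policy also incurs expected loss at most $1/T$ on $E$ after round $\tau$, or else switching to the leaders would improve it. So, for $t>\tau$,
\[
\Pr[a_t\ne b^*(\theta)\mid\theta_t=\theta]\ \le\ \epsilon+2T^{-2}+\frac4{p\zeta T}\ \le\ 2\epsilon.
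\]
Every slack required by Lemma~\ref{lem:eq} in round $t$ is therefore at least $\gamma_0-2\epsilon>0$, in every schedule. We obtain a correlated equilibrium, and by \eqref{eq:regret} its regret is at most $R^*(T)+O(\log T)$.
\end{proof}

The theorem applies to the usual setting of independent priors, under the pairwise non-dominance condition of \cite{SS}.

\begin{corollary}
Consider one type and Bernoulli rewards whose means $\mu_a$ have independent atomless priors. Suppose $\Pr[\mu_c<\E\mu_a]>0$ for all $a\ne c$. Then some correlated equilibrium has expected total reward within $O(\log T)$ of the Bayes-optimal bandit algorithm on all actions.
\end{corollary}

\begin{proof}
Suppose some action $a$ is not explorable. Then $v_K(a)=\E\mu_a$, and with positive probability this exceeds $\mu_c$ for all explorable $c$. This contradicts Lemma~\ref{lem:basis}(a). So all actions are explorable. Ties have probability zero, and $a$ is best with probability at least $\Pr[\mu_a\ge\E\mu_a]\prod_{c\ne a}\Pr[\mu_c<\E\mu_a]>0$. Hence the instance is regular.
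\end{proof}

\section{Private Types}

With private types, property (A) can fail. In a blind round the principal learns neither the agent's type nor the menu on the card. Finiteness of the state space, which is also assumed in \cite{IMSW}, takes its place.

\begin{theorem}\label{thm:private}
Fix an instance with private types and finitely many states. There are a constant $C$ and a finite message set such that, for every $T\ge2$, the game has a correlated equilibrium with regret at most $C\log T$.
\end{theorem}

\begin{proof}
The feedback in a blind round of level $K$ has one of finitely many laws. The average lottery of the deck is separating, so this law determines the mean rewards of all explorable menus. For each two distinct laws, fix an event to which they give different probabilities. By Hoeffding's inequality applied to these events, $m=O(\log T)$ blind rounds identify the law except with probability $\eta/T$.

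Playing the menu that is best for the identified law shows that $\Lambda(m)\le\eta$ in every frame. So $m$ is sufficient, and $\Lambda^+(m)\le1+\eta|L|$ by \eqref{eq:opt}. Take $\tau=T$, $\bar m=m$ and $R=1$, so that $M=O(\log T)$. If $T<Kn+M$, use the trivial equilibrium. Otherwise, Lemmas~\ref{lem:mix} and \ref{lem:eq} give a correlated equilibrium, whose regret is $O(\log T)$ by \eqref{eq:regret}.
\end{proof}

\appendix
\section{Basics of Explorability}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
(a) Let $B$ be an inclusion-minimal set such that every action $c$ is dominated by a lottery $x^c$ on $B$. We show that each $b\in B$ is essential. Suppose $x$ dominates $b$. Then so does $x'=\sum_cx(c)x^c$. If $x'\ne\delta_b$, then $x'$ conditioned on $B\setminus\{b\}$ dominates $b$, which contradicts minimality. So $x^c=\delta_b$, and hence $v(c)\le v(b)$, for every $c$ in the support of $x$. Since $x\cdot v\ge v(b)$, all these $c$ are twins of $b$.

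Replacing each $b\in B$ by its twin in the basis proves the first statement. The second holds because the basis contains no other twin of $b$.

(b) Assume inductively that $\G_k\subseteq\G_{k+1}$. Fix $\theta$ and $b\in B_k(\theta)$, and write $u_c=u(\theta,c,\omega)$ and $v'=v_{k+1,\theta}$. Then $v'(b)=u_b$. Suppose $x$ dominates $b$ under $\G_{k+1}$. It then dominates $b$ under $\G_k$, so it is supported on $\G_k$-twins of $b$. Thus $x\cdot v'$ and $u_b$ have the same mean, and are equal almost surely. By Jensen's inequality and the choice of $b$ within its twin class,
\[
\E[u_b^2]=\E[(x\cdot v')^2]\le\sum_cx(c)\,\E[v'(c)^2]\le\sum_cx(c)\,\E[u_c^2]\le\E[u_b^2].
\]
Equality forces $v'(c)=u_b$ for every $c$ in the support of $x$. So $b$ is essential under $\G_{k+1}$. Its twin class has not grown, so it is still the representative. Hence $B_k(\theta)\subseteq B_{k+1}(\theta)$ for all $\theta$, and $\G_{k+1}\subseteq\G_{k+2}$.
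\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
Suppose a BIC policy has used only explorable actions before round $t$, and recommends $a$ to type $\theta$ with positive probability. The agent's posterior then has a $\G_K$-measurable density with respect to the prior. Under any such belief, the lottery on $B^*(\theta)$ that dominates $a$ is at least as good as $a$. So if $a$ is the unique best response to some such belief, that lottery is $\delta_a$, and $a\in B^*(\theta)$. Induction on $t$ proves the first statement.

As $\xi$ varies, $\G_K$ ranges over finitely many $\sigma$-fields, each generated by a set of type-action pairs. Fix one of them, $\G$, and a pair $(\theta,a)$. Let $U$ be the set of $\xi$ for which $a$ is a best response to some belief with a $\G$-measurable density. The best-response inequalities are jointly linear in the density and $\xi$. So $U$ is convex, and its boundary has measure zero.

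If $\xi$ is in the interior of $U$, we can lower $\xi(\theta,a)$ slightly and stay in $U$. (For a menu $a$, lower $\xi(i,a(i))$ for every hidden type $i$.) Hence, at $\xi$, action $a$ is the unique best response to some such belief. Outside the finitely many boundaries, the same induction therefore applies to every BIC policy.
\end{proof}

\end{document}
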